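\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Sign changes of derivatives and growth]{Sign changes of derivatives determine the growth of a periodic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We show that a smooth periodic function is entire if and only if the geometric
mean of the numbers of sign changes of its first $n$ derivatives is $o(n)$. This
settles a problem going back to P\'olya, Wiener and Szeg\H{o}. The same numbers
determine the growth of the function up to a bounded shift of the variable.
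\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Overview}
Let $f$ be a real, nonconstant, $2\pi$--periodic function of class $C^\infty$
and let $N_n$ be the number of sign changes of $f^{(n)}$ in a period. In 1942
P\'olya and Wiener \cite{PW} discovered that slow growth of $N_n$ forces $f$ to
be very regular: if $N_n$ is bounded then $f$ is a trigonometric polynomial, and
if $N_n=o(n^{1/2})$ then $f$ is entire. Szeg\H{o} \cite{SzI} weakened the latter
assumption to $N_n<n/\log n$ for large $n$. In the opposite direction, P\'olya
\cite{Polya} showed that $\liminf N_n/n=0$ whenever $f$ is entire.

These results leave the question whether
\begin{equation}
\label{eq:problem}
N_n=o(n)\quad\Longrightarrow\quad f\text{ is entire},
\end{equation}
and the broader question of which property of the sequence $(N_n)$ characterizes
entire functions. We call this the P\'olya--Wiener problem. As far as we know,
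Szeg\H{o}'s condition has not been improved.

We solve the problem by means of a two--sided inequality which holds with no
assumption on $(N_n)$. Suppose that $f$ has mean value zero and let $c_m$ be its
Fourier coefficients. We prove that, for an absolute constant $A$ and all
$n\geq0$,
\begin{equation}
\label{eq:intro}
\sum_{m\geq1}|c_m|\,m^n e^{-Am}\ \leq\
\frac{N_0N_1\cdots N_{n-1}}{2^n}\sum_{m\geq1}|c_m|\ \leq\
\sum_{m\geq1}|c_m|\,m^n e^{Am}.
\end{equation}
It follows that
\begin{equation}
\label{eq:criterion}
f\text{ is entire}\quad\Longleftrightarrow\quad (N_1N_2\cdots N_n)^{1/n}=o(n).
\end{equation}
In particular \eqref{eq:problem} is true. Under its assumption we obtain the
asymptotic formula
\begin{equation}
\label{eq:norms}
\|f^{(n)}\|_\infty^{1/n}\sim\tfrac12\,(N_0N_1\cdots N_{n-1})^{1/n}.
\end{equation}
Inequality \eqref{eq:intro} also gives the order and the type of an entire $f$
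exactly. For other $f$ it gives the width of the strip of analyticity up to an
additive constant. For example, if $\limsup N_n/n\leq c$ then $f$ is analytic for
$|\im z|<2/c-A$, and the term $2/c$ is best possible.

Sect.\ \ref{sec:prelim} contains the notation. In Sect.\ \ref{sec:main} we derive
\eqref{eq:intro} and \eqref{eq:criterion} from an estimate for a single function.
Sect.\ \ref{sec:growth} gives formulas for the growth of $f$. In Sect.\
\ref{sec:jacobi} we show that \eqref{eq:criterion} remains true on an interval
when the derivative is replaced by a Jacobi operator. The estimate for a single
function is proved in Sect.\ \ref{sec:technical}.

\subsection{Zeros of successive derivatives---background}
The proofs do not depend on this subsection.

The subject began with Bernstein's theorem that a function whose derivatives all
have constant sign on an interval is analytic there. Schaeffer \cite{Schaeffer}
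extended it to a bounded number of sign changes. For periodic functions with
$N_n=O(n^\delta)$, $0<\delta<1/2$, P\'olya and Wiener bounded the order by
$(1-\delta)/(1-2\delta)$. Szeg\H{o} \cite{SzI} obtained the correct bound
$1/(1-\delta)$ for all $0<\delta<1$. Hille \cite{Hille} and Szeg\H{o}
\cite{SzI,SzIV} studied the same phenomenon for iterates of second order
differential operators. In the other direction, P\'olya \cite{Polya} and
Erd\H{o}s and R\'enyi \cite{ER} bounded the number of zeros of $f^{(n)}$ along a
subsequence in terms of the growth of $f$.

Several of our tools are classical. Multiplying a function by a polynomial with
the same sign changes, and counting the zeros of its analytic part, are two
standard proofs of the Sturm--Hurwitz theorem; see the account by Eremenko and
Novikov \cite{EN}. Lemma \ref{lem:rough} is a crude form of the coefficient
estimates of Robertson \cite{Rob} and of Goodman and Robertson \cite{GR}. The
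comparison of a series with its maximal term comes from Wiman--Valiron theory.

The new step is to compare $N_n/2$ with a mean frequency of $f^{(n)}$ in such a
way that the error is a power of the quotient of two mean frequencies. Each mean
frequency is a ratio of consecutive terms of a sequence. Hence, in the product
over $n$, the errors telescope together with the main terms, even though an
individual error may be large.

\section{Sign changes and majorants}
\label{sec:prelim}

In this section $F\not\equiv0$ is a real $2\pi$--periodic $C^\infty$ function
with mean value zero:
$$F(x)=\sum_{m\in\Z}a_me^{imx},\qquad a_0=0,\quad a_{-m}=\overline{a_m}.$$

\subsection{Sign changes}
Let $\nu$ be the supremum of the integers $q$ for which there are $2q$ cyclically
ordered points of the circle at which $F$ is alternately positive and negative.
Then $1\leq\nu\leq\infty$, and $2\nu$ is the number of sign changes of $F$. By
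the mean value theorem $F'$ has at least as many sign changes as $F$.

If $\nu<\infty$, there are points $x_1,\dots,x_{2\nu}$ which cut the circle into
arcs where $F$ is alternately nonnegative and nonpositive. With a suitable choice
of sign,
\begin{equation}
\label{eq:P}
P(x)=\pm\prod_{j=1}^{2\nu}2\sin\frac{x-x_j}{2}
\end{equation}
is a real trigonometric polynomial of degree $\nu$ such that $FP\geq0$ and
$FP\not\equiv0$.

\subsection{Mean frequency}
For real $y$ we define the majorant and the mean frequency of $F$ by
$$Z(y)=\sum_{m\geq1}|a_m|e^{my},\qquad \lambda(y)=\frac{Z'(y)}{Z(y)}.$$
The function $Z$ takes values in $(0,\infty]$ and is finite for $y\leq0$. We use
$\lambda$ only in the interior of the half--line where $Z$ is finite. The
function $\log Z$ is increasing and convex, so $\lambda$ is positive and
nondecreasing.

\begin{example}
For $F(x)=\cos kx$ we have $\lambda(y)=k=\nu$ for every $y$.
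\end{example}

\subsection{Jensen's formula}
\label{sec:jensen}
Let $G(z)=\sum_{m\in\Z}g_me^{mz}\not\equiv0$ be holomorphic in a vertical strip
and put
$$V_G(y)=\frac1{2\pi}\int_{-\pi}^{\pi}\log|G(y+ix)|\dd x.$$
The function $V_G$ is convex. We write $V_G'$ for its right derivative. By
Jensen's formula the jump of the derivative at $y$ is the number of zeros of $G$
in one period of the line $\re z=y$. If $G(z)=H(e^z)$ for a power series $H$,
then $V_G'(y)$ is the number of zeros of $H$ in the disc $|\zeta|\leq e^y$. Zeros
are always counted with multiplicity.

\section{The main result}
\label{sec:main}

\subsection{Majorants of the derivatives}
Let $f$ be as in Sect.\ \ref{sec:intro}. We assume that its mean value is zero;
subtracting a constant affects only $N_0$. Put
$$\nu_n=N_n/2,\qquad \Pi_n=\nu_0\nu_1\cdots\nu_{n-1},\qquad \Pi_0=1,$$
so that $1\leq\nu_0\leq\nu_1\leq\cdots\leq\infty$. The majorant of $f^{(n)}$ is
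$$Z_n(y)=\sum_{m\geq1}|c_m|m^ne^{my},$$
and we denote its mean frequency by $\lambda_n$. Since $Z_n'=Z_{n+1}$, we have
\begin{equation}
\label{eq:telescope}
\lambda_0(y)\lambda_1(y)\cdots\lambda_{n-1}(y)=\frac{Z_n(y)}{Z_0(y)}.
\end{equation}
Expanding $e^{mt}$ gives the following identity in $(0,\infty]$:
\begin{equation}
\label{eq:taylor}
Z_n(y+t)=\sum_{j\geq0}Z_{n+j}(y)\frac{t^j}{j!},\qquad t\geq0.
\end{equation}

\subsection{Sign changes and mean frequency}
The next theorem says that $\nu$ is close to the mean frequency whenever the
latter varies little with $y$. Its proof is in Sect.\ \ref{sec:technical}. We
have not tried to optimize any of the numerical constants.

\begin{theorem}
\label{theo:single}
Let $F$, $\nu$, $Z$ and $\lambda$ be as in Sect.\ \ref{sec:prelim}. If
$\nu<\infty$ then
\begin{align}
\label{eq:rough}
\lambda(-2)&\leq8\nu,\\
\label{eq:lower}
\lambda(-2)-\nu&\leq31\big(\lambda(-2)-\lambda(-12)\big).
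\end{align}
If $Z(12)<\infty$ then
\begin{equation}
\label{eq:upper}
\nu-\lambda(11)\leq55\big(\lambda(11)-\lambda(1)\big).
\end{equation}
\end{theorem}

\subsection{The two--sided inequality}
From now on $A=20000$.

\begin{theorem}
\label{theo:main}
For every $m\geq1$
\begin{equation}
\label{eq:coefficients}
|c_m|\leq Z_0(0)\,e^{(A-1)m}\prod_{j\geq0}\min\Big(1,\frac{\nu_j}{m}\Big),
\end{equation}
and for every $n\geq0$
\begin{equation}
\label{eq:main}
Z_n(-A)\leq Z_0(0)\,\Pi_n\leq Z_n(A).
\end{equation}
\end{theorem}

\begin{proof}
We shall use twice the elementary inequality
\begin{equation}
\label{eq:elementary}
1+K(1-s)\leq e^{K(1-s)}\leq s^{-K},\qquad 0<s\leq1,\quad K\geq0.
\end{equation}

We start with the right inequality in \eqref{eq:main}. We may assume that
$Z_n(A)<\infty$. Then $Z_j(y)<\infty$ for all $j$ and all $y<A$. By
\eqref{eq:upper} for $F=f^{(j)}$ and by \eqref{eq:elementary},
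$$\nu_j\leq\lambda_j(11)\left(\frac{\lambda_j(11)}{\lambda_j(1)}\right)^{55}.$$
Multiply these inequalities for $0\leq j<n$. By \eqref{eq:telescope} and the
monotonicity of $Z_0$,
$$\Pi_n\leq\frac{Z_n(11)}{Z_0(11)}
\left(\frac{Z_n(11)\,Z_0(1)}{Z_n(1)\,Z_0(11)}\right)^{55}
\leq\frac{Z_n(11)}{Z_0(0)}\left(\frac{Z_n(11)}{Z_n(1)}\right)^{55}.$$
As $\log Z_n$ is convex, the last expression is at most
$Z_n(11+55\cdot10)/Z_0(0)$, which is at most $Z_n(A)/Z_0(0)$.

Next suppose that $\nu_n<\infty$. For $j\leq n$ we combine \eqref{eq:lower},
\eqref{eq:rough} and \eqref{eq:elementary} to get
$$\frac{\lambda_j(-2)}{\nu_j}\leq
1+248\,\frac{\lambda_j(-2)-\lambda_j(-12)}{\lambda_j(-2)}
\leq\left(\frac{\lambda_j(-2)}{\lambda_j(-12)}\right)^{248}.$$
Again we multiply over $0\leq j<n$ and obtain
$$\frac{Z_n(-2)}{Z_0(-2)\,\Pi_n}\leq
\left(\frac{Z_n(-2)}{Z_n(-12)}\right)^{248}
\leq e^{2480\lambda_n(-2)}.$$
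One more application of \eqref{eq:rough} gives
\begin{equation}
\label{eq:almost}
Z_n(-2)\leq Z_0(0)\,\Pi_n\,e^{19840\nu_n}.
\end{equation}

Fix $m\geq1$ and let $b_m$ be the infinite product in \eqref{eq:coefficients}. If
$\nu_0\geq m$ then $b_m=1$ and \eqref{eq:coefficients} is trivial. Otherwise take
any $n$ with $\nu_n<m$ and keep only the $m$-th term on the left of
\eqref{eq:almost}. Since $\nu_n\geq1$,
$$|c_m|\leq Z_0(0)\,e^{19842m}\,\frac{\Pi_n}{m^n}
\leq Z_0(0)\,m\,e^{19842m}\prod_{j=0}^{n}\frac{\nu_j}{m}.$$
Choose the largest $n$ with $\nu_n<m$, or let $n\to\infty$ if there is no largest
one. This proves \eqref{eq:coefficients}.

Finally, $b_mm^n\leq\Pi_n$ for all $m$ and $n$. Hence \eqref{eq:coefficients}
gives
$$Z_n(-A)\leq Z_0(0)\,\Pi_n\sum_{m\geq1}e^{-m}\leq Z_0(0)\,\Pi_n,$$
which is the left inequality in \eqref{eq:main}.
\end{proof}

\begin{remark}
If $N_n\leq2d$ for all $n$, the product in \eqref{eq:coefficients} vanishes for
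$m>d$. Thus Theorem \ref{theo:main} contains the theorem of P\'olya and Wiener on
trigonometric polynomials.
\end{remark}

\subsection{Solution of the P\'olya--Wiener problem}
Put
$$w=\sup\{y\geq0: Z_0(y)<\infty\}.$$
Then $|\im z|<w$ is the largest horizontal strip to which $f$ extends
holomorphically, and $f$ is entire exactly when $w=\infty$. We collect the
numbers of sign changes in the series
$$\Phi(t)=\sum_{n\geq0}\Pi_n\frac{t^n}{n!}.$$
Let $R\in[0,\infty]$ be its radius of convergence, with $R=0$ if some $N_n$ is
infinite.

\begin{theorem}
\label{theo:solution}
We have $R-A\leq w\leq R+A$. In particular:
\begin{enumerate}
\item $f$ is entire if and only if $(N_1\cdots N_n)^{1/n}=o(n)$;
\item if $N_n=o(n)$ then $f$ is entire;
\item if $\limsup N_n/n\leq c$, where $0<c<\infty$, then $w\geq2/c-A$; if
moreover $N_n/n\to c$ then $|w-2/c|\leq A$.
\end{enumerate}
\end{theorem}

\begin{proof}
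Multiply \eqref{eq:main} by $t^n/n!$ and sum over $n$. By \eqref{eq:taylor},
\begin{equation}
\label{eq:Phi}
Z_0(t-A)\leq Z_0(0)\,\Phi(t)\leq Z_0(t+A),\qquad t\geq0.
\end{equation}
This gives the bounds for $w$. The three assertions now follow from
$$\frac1R=\limsup_{n\to\infty}\Big(\frac{\Pi_n}{n!}\Big)^{1/n}
=\limsup_{n\to\infty}\bigg(\prod_{j=0}^{n-1}\frac{N_j}{2(j+1)}\bigg)^{1/n}$$
and Stirling's formula. In the last two assertions all $N_n$ are finite because
the sequence is nondecreasing.
\end{proof}

\begin{example}
Let $0<w<\infty$ and $f(x)=2\sum_{m\geq1}e^{-wm}\cos mx$. We claim that
\begin{equation}
\label{eq:poisson}
\lim_{n\to\infty}\frac{N_n}{n}=\frac2\pi\arctan\frac{\pi}{w}.
\end{equation}
For $n\geq1$ the Poisson summation formula gives
$$f^{(n)}(x)=2\,n!\,\re\Big(i^n\sum_{j\in\Z}(w-ix+2\pi ij)^{-n-1}\Big).$$
Fix a small $\eta>0$. For $|x|\leq\pi-\eta$ the sum equals
$(w-ix)^{-n-1}(1+\varepsilon_n(x))$, where $\varepsilon_n$ and $\varepsilon_n'$
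tend to zero uniformly. For large $n$ its argument is therefore increasing, and
$f^{(n)}$ has $\frac{2n}{\pi}\arctan\frac{\pi-\eta}{w}+O(1)$ sign changes in this
interval.

Put $d=|w-i\pi|$. For large $n$ there is a point
$\xi\in[\pi-2\eta,\pi-\eta]$ with $|f^{(n)}(\xi)|\geq n!\,d^{-n-1}$. The
singularities of $f$ are simple poles at $2\pi j\pm iw$, so
$f^{(n)}(z)=O\big(n!\,(d-8\eta)^{-n}\big)$ for $|z-\xi|\leq6\eta$. By Jensen's
formula $f^{(n)}$ has $O(\eta n)+O(1)$ zeros in the disc $|z-\xi|\leq3\eta$,
which covers $[\pi-\eta,\pi+\eta]$. Letting $\eta\to0$ proves
\eqref{eq:poisson}.

Thus for every $0<c<1$ there is a function with $N_n/n\to c$ and
$w=\pi\cot(\pi c/2)<2/c$. So $o(n)$ cannot be replaced in \eqref{eq:problem} by
$cn$ for any $c>0$, and the term $2/c$ in Theorem \ref{theo:solution} is optimal.
We do not know whether $\pi\cot(\pi c/2)$ is the exact minimum of $w$ under the
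condition $\limsup N_n/n\leq c$.
\end{example}

\begin{example}
The converse of \eqref{eq:problem} is false, which explains the mean in
\eqref{eq:criterion}. Consider the entire function
$f(x)=\sum_{j\geq1}e^{-jm_j}\cos m_jx$ and put $n_j=\lceil m_j/j\rceil$. If the
integers $m_j$ increase fast enough, the amplitude $e^{-jm_j}m_j^{n_j}$ of the
$j$-th term of $f^{(n_j)}$ exceeds the sum of all the other amplitudes. Then
$N_{n_j}\geq2m_j$, so $\limsup N_n/n=\infty$.
\end{example}

\section{Formulas for the growth of $f$}
\label{sec:growth}

For entire $f$ we write $M(r)=\max_{|z|\leq r}|f(z)|$.

\begin{corollary}
\label{coro:growth}
If $f$ is entire then for $r\geq A$
\begin{equation}
\label{eq:M}
\tfrac12M(r-A)\leq Z_0(0)\,\Phi(r)\leq M(r+A+5).
\end{equation}
Hence $f$ and $\Phi$ have the same order $\rho$ and, if $\rho<\infty$, the same
type $\sigma$. These are given by
$$1-\frac1\rho=\limsup_{n\to\infty}\frac{\log N_n}{\log n},\qquad
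(e\rho\sigma)^{1/\rho}=\frac e2\,\limsup_{n\to\infty}
\frac{(N_0\cdots N_{n-1})^{1/n}}{n^{1-1/\rho}}.$$
\end{corollary}

\begin{proof}
Let $y\geq0$. The Fourier series gives $M(y)\leq2Z_0(y)$. Computing $c_m$ on the
line $\im z=-y-1$ gives $|c_m|e^{m(y+1)}\leq M(y+1+\pi)$, whence
$Z_0(y)\leq M(y+5)$. Now \eqref{eq:M} follows from \eqref{eq:Phi}.

The classical formulas for order and type in terms of Taylor coefficients,
applied to $\Phi$, give the expression for $\sigma$ and the equality
$$1-\frac1\rho=\limsup_{n\to\infty}\frac{\log\Pi_n}{n\log n}.$$
By monotonicity, $\Pi_n\leq\nu_n^{\,n}$ and $\Pi_{Ln}\geq\nu_n^{(L-1)n}$ for
every integer $L\geq2$. Hence this upper limit equals
$\limsup\log N_n/\log n$.
\end{proof}

\begin{example}
Let $0<\delta<1$, $\kappa>0$ and $\rho=1/(1-\delta)$. If
$N_n\leq(2\kappa+o(1))n^\delta$ then
$\Pi_n/n!\leq(\kappa+o(1))^n(n!)^{-1/\rho}$. Since
$\log\sum_n s^n(n!)^{-1/\rho}\sim s^\rho/\rho$ as $s\to\infty$, we get from
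\eqref{eq:M}
$$\log M(r)\leq(1+o(1))\frac{(\kappa r)^\rho}{\rho}.$$
In the same way, $N_n\sim2\kappa n^\delta$ implies
$\log M(r)\sim(\kappa r)^\rho/\rho$. This case occurs for
$c_m=\exp\big(-\delta(m/\kappa)^{1/\delta}\big)$, $m\geq1$. Indeed, Laplace's
method gives $\lambda_n(y)\sim\kappa n^\delta$ for each fixed $y$, so
$\nu_n\sim\kappa n^\delta$ by Theorem \ref{theo:single}.
\end{example}

\begin{corollary}
If $N_n=o(n)$ then \eqref{eq:norms} holds.
\end{corollary}

\begin{proof}
Fix $t>0$ and $0<\varepsilon<1/t$. By \eqref{eq:rough} we have
$\lambda_n(-2)\leq\varepsilon n$ for all large $n$. For such $n$,
$$Z_{n+j}(-2)\leq Z_n(-2)\,\varepsilon^j\,n(n+1)\cdots(n+j-1).$$
So \eqref{eq:taylor} gives $Z_n(-2+t)\leq(1-\varepsilon t)^{-n}Z_n(-2)$. By
convexity we also have $Z_n(-2-t)\geq e^{-\varepsilon tn}Z_n(-2)$. As
$\varepsilon$ is arbitrarily small, $Z_n(y)=e^{o(n)}Z_n(-2)$ for each fixed $y$.
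It remains to combine \eqref{eq:main} with
$Z_n(-1)\leq\|f^{(n)}\|_\infty\leq2Z_n(0)$.
\end{proof}

\section{Jacobi operators}
\label{sec:jacobi}

The criterion \eqref{eq:criterion} is insensitive to constant factors in $N_n$.
A coarser telescoping argument therefore suffices for it, and this argument also
works in the setting of Hille \cite{Hille} and Szeg\H{o} \cite{SzIV}. Fix
$\alpha,\beta>-1$ and let
$$\vartheta=(1-x^2)\frac{d^2}{dx^2}+
\big(\beta-\alpha-(\alpha+\beta+2)x\big)\frac{d}{dx}.$$

\begin{theorem}
Let $f\in C^\infty[-1,1]$ be real and nonconstant, and let $N_n$ be the number of
sign changes of $\vartheta^nf$ in $(-1,1)$. Then $f$ is the restriction of an
entire function if and only if $(N_1\cdots N_n)^{1/n}=o(n)$.
\end{theorem}

\begin{proof}
Let $\tau$ be the probability measure on $[-1,1]$ with density proportional to
$(1-x)^\alpha(1+x)^\beta$, and let $p_m$ be its orthonormal polynomials. We use
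the following standard facts \cite{SzBook}. The operator $\vartheta$ is symmetric
on $C^\infty[-1,1]\subset L^2(\tau)$, and
$$\vartheta p_m=-\omega_mp_m,\qquad \omega_m=m(m+\alpha+\beta+1).$$
Moreover, on each disc there is a bound $|p_m(z)|\leq K^m$. We fix such a
$K\geq1$ for the disc $|z|\leq5$ and put $B=3K$. Below, $C$ denotes constants
depending only on $\alpha$ and $\beta$.

Put $c_m=\int fp_m\dd\tau$. Then $f$ is entire if and only if
$|c_m|^{1/m}\to0$. One direction follows from the bounds on $p_m$. For the other,
subtract from $f$ its Taylor polynomial of degree $m-1$.

Let $\mu_n(r)=\max_{m\geq1}|c_m|\omega_m^nr^m$ and let $k_n(r)$ be an index where
the maximum is attained. These exist for $0<r<1$, and for all $r>0$ if $f$ is
entire. Clearly
\begin{equation}
\label{eq:central}
\omega_{k_n(r)}\leq\frac{\mu_{n+1}(r)}{\mu_n(r)}\leq\omega_{k_{n+1}(r)}.
\end{equation}
Under either condition of the theorem all $N_n$ are finite. Fix $n\geq1$, and put
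$F=\vartheta^nf$ and $N=N_n$. The coefficients of $F$ are
$a_m=(-\omega_m)^nc_m$. They are not all zero and $a_0=0$, so $N\geq1$. Choose
$x_1<\cdots<x_N$ in $(-1,1)$ such that $Fu_N$ has constant sign, where
$u_j(x)=\prod_{i\leq j}(x-x_i)$. Finally, put $\gamma_n=(N_1\cdots N_n)^{1/n}$.

Suppose first that $\gamma_n=o(n)$. Newton's interpolation formula reads
$$p_m(x)=\sum_{j=0}^{N-1}d_ju_j(x)+d_N(x)u_N(x),$$
where $d_j$ is a divided difference of $p_m$ of order $j$ at points of $[-1,1]$.
Cauchy's formula on $|z|=5$ gives $|d_j|\leq5K^m4^{-j-1}$ for $0\leq j\leq N$.
Let $a=\max_{l\leq N}|a_l|$. Expanding $u_j$ in the polynomials $p_l$ and using
$|u_j|\leq2^j$, we get $|\int Fu_j\dd\tau|\leq j2^ja$. Since $Fu_N$ has constant
sign, the same bound with $j=N$ holds for $\int|Fu_N|\dd\tau$. Thus
$$|a_m|\leq\tfrac54K^ma\sum_{j\geq0}j2^{-j}\leq B^ma,\qquad m\geq1.$$
In particular $a>0$. For $r=B^{-2}$ and $k=k_n(r)$ it follows that
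$$B^{-k}a\geq|a_k|r^k\geq ar^N,$$
so $k_n(r)\leq2N_n$. By \eqref{eq:central},
$$|c_m|\omega_m^nr^m\leq\mu_n(r)\leq\mu_0(r)\,(C\gamma_n)^{2n}.$$
Taking $n=m$ gives $|c_m|^{1/m}\leq C\mu_0(r)^{1/m}(\gamma_m/m)^2\to0$.

Conversely, suppose that $f$ is entire and let $k=k_n(B)$. Then
$|a_m|\leq|a_k|B^{k-m}$ for all $m\geq1$, so $|F|\leq|a_k|B^k$ on $|z|=5$. The
maximum principle for the entire function $F/u_N$ gives
$$|a_k|\leq\max_{[-1,1]}|F|\leq2^{N}4^{-N}|a_k|B^k.$$
Hence $N_n\leq k_n(B)\log_2B$, and by \eqref{eq:central}
$$\gamma_n^{2n}\leq C^n\mu_{n+1}(B)/\mu_1(B).$$
For each $t>0$ we have $|c_m|B^m=O(e^{-tm})$, so
$\mu_{n+1}(B)=O\big(C^n(2n+2)!\,t^{-2n}\big)$. Therefore
$\limsup\gamma_n/n\leq C/t$, and we let $t\to\infty$.
\end{proof}

\section{Technical results}
\label{sec:technical}

It remains to prove Theorem \ref{theo:single}. We return to the notation of
Sect.\ \ref{sec:prelim} and put
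$$H(\zeta)=\sum_{m\geq1}a_m\zeta^m.$$
This function is holomorphic in the unit disc and continuous on its closure, and
$F(x)=2\re H(e^{ix})$. The first two lemmas use the polynomial $P$ from
\eqref{eq:P}.

\begin{lemma}
\label{lem:zeros}
If $\nu<\infty$ then $H$ has at most $\nu$ zeros in the open unit disc.
\end{lemma}

\begin{proof}
Otherwise we can list $\nu+1$ zeros $0,\zeta_1,\dots,\zeta_\nu$, repeated no more
often than their multiplicities allow. Put
$$S(\zeta)=\prod_{j=1}^\nu(\zeta-\zeta_j),\qquad
S^*(\zeta)=\prod_{j=1}^\nu(1-\overline{\zeta_j}\,\zeta).$$
For $\zeta=e^{ix}$ we have
$$\frac{H(\zeta)P(x)}{|S(\zeta)|^2}=
\frac{H(\zeta)}{S(\zeta)}\cdot\frac{\zeta^\nu P(x)}{S^*(\zeta)}.$$
Here $\zeta^\nu P(x)$ is a polynomial in $\zeta$. So the right--hand side extends
holomorphically to the disc and vanishes at the origin, and its integral over the
circle is zero. Taking real parts gives $\int FP\,|S|^{-2}\dd x=0$. This is
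impossible, because $FP\geq0$ and $FP\not\equiv0$.
\end{proof}

\begin{lemma}
\label{lem:rough}
If $\nu<\infty$ then $\lambda(-\log4)\leq8\nu$.
\end{lemma}

\begin{proof}
Put $a=\max_{1\leq m\leq2\nu}|a_m|$ and
$$Q(\zeta)=\prod_{j=1}^{2\nu}(1-e^{-ix_j}\zeta)=\sum_{j=0}^{2\nu}q_j\zeta^j.$$
Then $\sum|q_j|\leq4^\nu$, and $Q(e^{ix})$ is a constant multiple of
$e^{i\nu x}P(x)$. The Fourier coefficients of a nonnegative function are bounded
in modulus by its mean value. Since $FP\geq0$, the Fourier coefficients
$d_l=\sum_jq_ja_{l-j}$ of $Q(e^{ix})F(x)$ satisfy
$$|d_l|\leq|d_\nu|\leq4^\nu a.$$
The $l$-th Taylor coefficient of $QH$ equals $d_l$ if $l>2\nu$. For $l\leq2\nu$
it is at most $4^\nu a$ in modulus by the definition of $a$, and it vanishes for
$l=0$. The coefficients of $1/Q$ are dominated by those of $(1-\zeta)^{-2\nu}$.
Writing $H=QH/Q$ we obtain
$$\sum_{m\geq1}|a_m|r^m\leq4^\nu a\,\frac{r}{(1-r)^{2\nu+1}},\qquad 0<r<1.$$
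In particular $a>0$ and $Z(-\log2)\leq16^\nu a$. On the other hand
$Z(-\log4)\geq16^{-\nu}a$. By convexity,
$$\lambda(-\log4)\log2\leq\log\frac{Z(-\log2)}{Z(-\log4)}\leq8\nu\log2,$$
as required.
\end{proof}

The next lemma compares the majorant with its largest term. The bound contains no
additive constant; this matters, because such a constant would not telescope.

\begin{lemma}
\label{lem:term}
Suppose that $Z(y)<\infty$ for some $y>y_0+5$. Let $k\geq1$ maximize
$|a_k|e^{ky_0}$ and put $\Delta=\lambda(y_0+5)-\lambda(y_0-5)$. Then
$|k-\lambda(y_0)|\leq5\Delta$ and
$$Z(y)\leq e^{25\Delta}|a_k|e^{ky}\qquad\text{for }|y-y_0|\leq5.$$
\end{lemma}

\begin{proof}
The function
$$\varphi(t)=\log\frac{Z(y_0+t)}{|a_k|e^{k(y_0+t)}},\qquad |t|\leq5,$$
is nonnegative and convex, and $\varphi'(t)=\lambda(y_0+t)-k$. By convexity,
$$D:=\varphi(5)+\varphi(-5)-2\varphi(0)$$
satisfies $0\leq D\leq5\Delta$.

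We claim that $\varphi(0)\leq2D$. The numbers $s_m=|a_m|e^{my_0}/Z(y_0)$,
$m\geq1$, have sum $1$, and the largest of them is $s=e^{-\varphi(0)}$. For
$j\in\Z$ put $r_j=\sum_{l-m=j}s_ls_m$. Then
$$\sum_jr_j=1,\qquad r_j\leq s,\qquad e^D=\sum_jr_j\cosh5j.$$
If $s\geq1/2$, we use $\cosh5\geq3$ to get
$$e^D\geq1+2(1-r_0)\geq1+2(1-s)\geq1/s.$$
If $s<1/2$, the Cauchy--Schwarz inequality gives
$$1\leq e^D\sum_j\frac{r_j}{\cosh5j}\leq e^Ds\sum_j\frac1{\cosh5j}
\leq1.1\,e^Ds\leq e^D\sqrt s.$$
In both cases the claim follows.

Therefore $\varphi(5)+\varphi(-5)\leq5D\leq25\Delta$. Since $\varphi$ is
nonnegative and convex, $0\leq\varphi\leq25\Delta$ on $[-5,5]$ and
$|\varphi'(0)|\leq5\Delta$.
\end{proof}

We also need a substitute for Rouch\'e's theorem for a series whose largest term
does not dominate the sum of the others.

\begin{lemma}
\label{lem:winding}
Let $G(z)=\sum_{m\in\Z}g_me^{mz}$ be holomorphic in a neighbourhood of the strip
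$|\re z-y_0|\leq5$. Suppose that $g_k\neq0$ and that
$|G(z)|\leq e^E|g_ke^{kz}|$ in this strip. Then $|V_G'(y_0)-k|\leq E$.
\end{lemma}

\begin{proof}
The function
$$v(z)=E-\log\left|\frac{G(z)}{g_ke^{kz}}\right|$$
is nonnegative, superharmonic and $2\pi i$--periodic in the strip. The quotient
$G(z)/(g_ke^{kz})$ has mean value $1$ on the line $\re z=y_0$, so $v(z_0)\leq E$
at some point $z_0$ of this line. Hence the area integral of $v$ over the disc
$|z-z_0|\leq5$ is at most $25\pi E$.

Let $W(t)$ be the mean value of $v$ on the line $\re z=y_0+t$. It is nonnegative
and concave on $[-5,5]$. The disc contains the rectangle $|\re(z-z_0)|\leq3$,
$|\im(z-z_0)|\leq\pi$, so
$$25\pi E\geq2\pi\int_{-3}^3W(t)\dd t\geq6\pi W(0).$$
Thus $W(0)\leq5E$. Since $W$ is nonnegative and concave, its right derivative at
$0$ is at most $W(0)/5$ in modulus. This derivative equals $k-V_G'(y_0)$.
\end{proof}

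\begin{proof}[Proof of Theorem \ref{theo:single}]
Suppose that $\nu<\infty$. Inequality \eqref{eq:rough} follows from Lemma
\ref{lem:rough}, because $-2<-\log4$.

To prove \eqref{eq:lower}, take $k$ and $\Delta$ from Lemma \ref{lem:term} with
$y_0=-7$, so that $\Delta=\lambda(-2)-\lambda(-12)$. The function $G(z)=H(e^z)$
satisfies $|G(z)|\leq Z(\re z)$, so Lemma \ref{lem:winding} applies with
$E=25\Delta$. By Lemma \ref{lem:zeros} and Sect.\ \ref{sec:jensen},
$$\nu\geq V_G'(-7)\geq k-25\Delta\geq\lambda(-7)-30\Delta
\geq\lambda(-2)-31\Delta.$$

Suppose now that $Z(12)<\infty$. Then $G(z)=\sum_{m\in\Z}a_me^{mz}$ is
holomorphic for $|\re z|<12$, and $G(ix)=F(x)$. In particular $\nu<\infty$. Since
$G(-\bar z)=\overline{G(z)}$, the function $V_G$ is even. The jump of its
derivative at $0$ is at least $2\nu$, so
$$\nu\leq V_G'(0)\leq V_G'(6).$$
Take $k$ and $\Delta$ from Lemma \ref{lem:term} with $y_0=6$, so that
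$\Delta=\lambda(11)-\lambda(1)$. For $1\leq y\leq11$,
$$|G(y+ix)|\leq Z(y)+Z(-y)\leq(1+e^{-2})Z(y)\leq e^{25\Delta+1/2}|a_k|e^{ky}.$$
Lemma \ref{lem:winding} gives $\nu-k\leq25\Delta+\frac12$. The number $\nu-k$ is
an integer. If it is positive, then
$$\nu-k\leq2\big(\nu-k-\tfrac12\big)\leq50\Delta.$$
So in every case
$$\nu\leq k+50\Delta\leq\lambda(6)+55\Delta\leq\lambda(11)+55\Delta,$$
which is \eqref{eq:upper}.
\end{proof}

\end{document}
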